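\documentclass[1p,11pt]{elsarticle}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\msotwo}{\ensuremath{\mathrm{MSO}_2}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\carving}{\mathcal{C}}
\newcommand{\apath}{\mathfrak{p}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\symdiff}{\mathbin{\triangle}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Algorithmic Metatheorem\\ for Directed Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The algorithmic metatheorem for directed treewidth is due to de Oliveira Oliveira [Discrete Applied Mathematics, Vol 204, 2016]. Given a digraph $G$ of directed treewidth $w$, it counts in time $f(\varphi,w,k)\cdot|G|^{O(k(w+1))}$ the subgraphs of prescribed order and weight that are unions of $k$ directed paths and satisfy a monadic second order sentence $\varphi$. In this work we give a short proof of the full statement, starting from the definitions. It rests on two lemmas. First, a set of vertices that has a guard of size at most $4w+5$ can be split into two sets with the same property. Second, an explicit formula gives the logical type of a partial solution in terms of the types of its two halves. The count is then obtained from a single recurrence. The algorithm computes no arboreal decomposition, and the proof uses neither slices nor automata.
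\end{abstract}

\begin{keyword}
Directed Treewidth \sep Guarded Sets \sep Monadic Second Order Logic of Graphs \sep Algorithmic Metatheorems
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Directed treewidth was defined by Reed \cite{Reed} and by Johnson, Robertson, Seymour and Thomas \cite{JRST}. The latter authors solved Hamiltonicity, and the disjoint paths problem for a fixed number of paths, in polynomial time on digraphs where this measure is bounded. One cannot hope for a full counterpart of the theorems of Courcelle \cite{Courcelle} and of Arnborg, Lagergren and Seese \cite{ALS}, because monadic second order logic with edge set quantification (\msotwo) expresses problems that are NP-hard on acyclic digraphs. Nevertheless, extending his work on directed pathwidth \cite{Oliveira13}, de Oliveira Oliveira \cite{Oliveira16} showed that every \msotwo\ property is tractable for subgraphs that are unions of a bounded number of paths. More recently, Lopes and Sau \cite{LopesSau} have studied which other subgraphs can be found efficiently.

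The proof in \cite{Oliveira16}, which is the only one we are aware of, develops a theory of tree slice languages. In this work we prove the same theorem directly. No outside theorem on directed treewidth, logic or automata is used.

We first fix some notation. A digraph $G=(V,E)$ may have parallel edges, and its vertices and edges may carry labels. Its size is $|G|=|V|+|E|$. Paths are directed and simple, and the paths in a union may share both vertices and edges. Weights are given by a map $\mu:E\to\Omega$, where $(\Omega,+)$ is a commutative semigroup with identity, of size polynomial in $|V|$, presented by its addition table. For a subgraph $H$, we write $\mu(H)$ for the sum of the weights of its edges.

\begin{theorem}[Main Theorem, de Oliveira Oliveira \cite{Oliveira16}]
\label{thm:main}
There is a computable function $f$ with the following property. Given an \msotwo\ sentence $\varphi$, numbers $k,w\in\N$, a weighted digraph $G$ of directed treewidth at most $w$, a positive integer $l$ and a weight $\alpha\in\Omega$, time $f(\varphi,w,k)\cdot|G|^{O(k(w+1))}$ suffices to count the subgraphs $H$ of $G$ such that
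\begin{enumerate}[(i)]
\item $H\models\varphi$,
\item $H$ is a union of $k$ directed paths,
\item $|V(H)|=l$,
\item $\mu(H)=\alpha$.
\end{enumerate}
\end{theorem}

\subsection{Proof Techniques and Organization of the Paper}

We keep the guiding idea of \cite{Oliveira16}: arrange $V$ in a tree of cuts that every path crosses $O(w+1)$ times, so that a solution has only $O(k(w+1))$ edges in each cut. The two steps that turn this idea into an algorithm are carried out differently.

\begin{enumerate}
\item \emph{Finding the cuts.} In \cite{Oliveira16}, an arboreal decomposition with suitably ordered children is obtained from the algorithm of \cite{JRST}. It is converted into an olive-tree decomposition, and then into a unit decomposition. Here we start from $V$ and split sets in two, maintaining the single invariant that each set has a guard of size at most $4w+5$ (Lemma~\ref{lem:split}). Guards may meet the sets they guard, so no bags are needed.

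\item \emph{Counting along the cuts.} In \cite{Oliveira16}, subgraphs are encoded as terms over slices. Separate automata recognize the subgraphs of $G$, the models of $\varphi$, the order and the weight. Saturation, normalization and inverse projections are needed to make these automata fit together. Here a partial solution is just a set of vertices and edges of $G$, and its type mentions its boundary edges by their own names. Gluing is set union, and its effect on types is given by one formula (Lemma~\ref{lem:compose}). Nothing is encoded or renumbered.
\end{enumerate}

The ingredients have well known origins. Proposition~\ref{prop:separator} is the balanced separator property of \cite{Reed,JRST}. Shrinking a guard with such a separator is the method of \cite[Theorem 3.3]{JRST}, and separators with a relaxed balance condition are used to approximate directed treewidth in \cite{KreutzerKwon} (see also \cite{CLMS}). Proposition~\ref{prop:crossing} is a variant of \cite[Proposition 3]{Oliveira16}, whose idea goes back to \cite{JRST}. Binary decompositions of digraphs, obtained by transforming an arboreal decomposition, also appear in \cite{HRW,Wiederrecht}. Lemma~\ref{lem:compose} is an instance of the composition method of Feferman and Vaught \cite{FV} and Shelah \cite{Shelah}. Its use for counting on graphs of bounded undirected width is classical \cite{CMR,Makowsky}, and types that name actual boundary elements occur, for instance, in \cite{Chen}. Our contribution is to put these ideas in a form in which they prove Theorem~\ref{thm:main} with no further apparatus.

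Section~\ref{sec:dtw} recalls directed treewidth. Section~\ref{sec:guards} constructs the cuts, and Section~\ref{sec:types} treats types. Section~\ref{sec:proof} gives the recurrence and proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} contains some closing remarks.

\section{Directed Treewidth}
\label{sec:dtw}

In this section we recall the definition from \cite{JRST} and derive the one consequence of it that we need.

For disjoint sets $K,\Gamma\subseteq V$, the set $K$ is \emph{$\Gamma$-normal} if every directed walk of $G-\Gamma$ with both ends in $K$ stays in $K$. An \emph{arboreal decomposition} of $G$ consists of a rooted tree, a partition of $V$ into non-empty sets $W(p)$ indexed by the nodes $p$, and a set $\Gamma(a)\subseteq V$ for each arc $a$ of the tree. Let $V(p)$ be the union of the sets $W(p')$ over all descendants $p'$ of $p$, including $p$. It is required that $V(p)$ be $\Gamma(a)$-normal whenever $a$ joins $p$ to its parent. The decomposition has width at most $w$ if
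\[
S(p)=W(p)\cup\bigcup_{a\text{ incident with }p}\Gamma(a)
\]
has at most $w+1$ elements for every node $p$. The \emph{directed treewidth} of $G$ is the minimum width of such a decomposition.

\begin{proposition}[\cite{Reed,JRST}]
\label{prop:separator}
Let $G$ have directed treewidth at most $w$ and let $\emptyset\neq Z\subseteq V$. There is a set $S$ of at most $w+1$ vertices such that each strong component of $G-S$ contains at most $|Z|/2$ vertices of $Z$.
\end{proposition}

\begin{proof}
In a decomposition of width at most $w$, let $p$ be a deepest node with $|V(p)\cap Z|>|Z|/2$. Such a node exists because the root satisfies this inequality. Put $S=S(p)$, and let $C$ be a strong component of $G-S$. If $p'$ is $p$ or a child of $p$, then by normality $C$ is either contained in $V(p')$ or disjoint from it. Since $C$ avoids $W(p)$, it lies either in $V\setminus V(p)$ or in $V(p')$ for a child $p'$ of $p$. By the choice of $p$, each of these sets contains at most half of $Z$.
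\end{proof}

\section{Guarded Sets and Carvings}
\label{sec:guards}

In this section we construct cuts that no path crosses often. For $X\subseteq V$, let $\partial X$ be the set of edges with exactly one end in $X$, regardless of direction.

\begin{definition}[Guard]
A set $Z\subseteq V$ \emph{guards} a set $X\subseteq V$ if every path of $G-Z$ with both ends in $X$ has all its vertices in $X$. The sets $X$ and $Z$ may intersect.
\end{definition}

\begin{proposition}
\label{prop:crossing}
If $Z$ guards $X$, then every path $\apath$ of $G$ has at most $4|Z|+2$ edges in $\partial X$.
\end{proposition}

\begin{proof}
At most $2|Z|$ edges of $\apath$ have an end in $Z$. The others lie on the at most $|Z|+1$ subpaths that form $\apath-Z$. On each of these subpaths the vertices of $X$ are consecutive, so each has at most two edges in $\partial X$.
\end{proof}

The next lemma says that a set with a small guard can always be split into two such sets.

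\begin{lemma}[Splitting]
\label{lem:split}
Let $G$ have directed treewidth at most $w$. Given $X\subseteq V$ with $|X|\geq2$ and a guard $Z$ of $X$ with $|Z|\leq4w+5$, one can find in time $|G|^{O(w+1)}$ a partition of $X$ into two non-empty sets, together with a guard of size at most $4w+5$ for each.
\end{lemma}

\begin{proof}
Suppose first that $|Z|\leq4w+4$. Pick any $v\in X$. Then $Z\cup\{v\}$ guards both $\{v\}$ and $X\setminus\{v\}$, and we are done.

Now let $|Z|=4w+5$. By trying all sets of at most $w+1$ vertices, find a set $S$ as in Proposition~\ref{prop:separator}. List the strong components of $G-S$ in topological order, followed by the vertices of $S$ as singletons. Each set in this list contains at most $2w+2$ vertices of $Z$. Let $V_1$ be the union of the shortest initial segment of the list that contains at least $w+2$ vertices of $Z$, and let $V_2=V\setminus V_1$. Then
\[
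|Z\cap V_1|\leq(w+1)+(2w+2)=3w+3,\qquad
|Z\cap V_2|\leq(4w+5)-(w+2)=3w+3.
\]
Hence, for $i\in\{1,2\}$, the set $Z_i=S\cup(Z\cap V_i)$ has at most $4w+4$ vertices.

We claim that $Z_i$ guards $X\cap V_i$. Consider a path of $G-Z_i$ with both ends in $X\cap V_i$. It avoids $S$, and no edge of $G-S$ goes from $V_2$ to $V_1$, so it stays in $V_i$. It therefore avoids all of $Z$, and so it stays in $X$. This proves the claim.

If $X\cap V_1$ and $X\cap V_2$ are both non-empty, they form the required partition. Otherwise $Z_1$ or $Z_2$ guards $X$ itself, and the first case applies.
\end{proof}

A \emph{carving} of $V$ is a family of sets obtained by starting from $V$ and splitting every set with at least two vertices into two non-empty parts, called its \emph{children}, until only singletons remain. The family consists of all $2|V|-1$ sets that arise. This is a rooted form of the notion in \cite{ST}.

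\begin{theorem}
\label{thm:carving}
If $G$ has directed treewidth at most $w$, then one can find in time $|G|^{O(w+1)}$ a carving $\carving$ of $V$ such that, for each $X\in\carving$, every path has at most $16w+22$ edges in $\partial X$.
\end{theorem}

\begin{proof}
The empty set guards $V$. Apply Lemma~\ref{lem:split} repeatedly, $|V|-1$ times in all, and then apply Proposition~\ref{prop:crossing} to each set obtained.
\end{proof}

\section{\msotwo\ Logic and Types}
\label{sec:types}

In this section we describe what must be remembered about a partial solution. From now on $G$ has no loops. This is harmless, since a loop lies on no path and its deletion leaves every arboreal decomposition valid.

\subsection{A Normal Form}

An \msotwo\ sentence speaks about the structure with universe $U=V\cup E$, source and target relations $s,t\subseteq E\times V$, and unary predicates for $V$, $E$ and the labels. We identify a subgraph with the set of its vertices and edges. An arbitrary set $H\subseteq U$ \emph{satisfies} a sentence if the substructure induced by $H$ does.

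The \emph{basic relations} are $s$, $t$, and the diagonals $\Delta_L=\{(x,x)\mid x\in L\}$, where $L$ is $U$, $V$, $E$, or the set of elements carrying a given label mentioned in $\varphi$. An \emph{atom} is a formula $R(P,P')$, where $R$ is a basic relation and $P,P'$ are set variables. It asserts that $(x,y)\in R$ for some $x\in P$ and some $y\in P'$.

\begin{proposition}
\label{prop:normal}
From $\varphi$ and $k$ one can compute a sentence
\[
\psi=\mathsf{Q}_1P_1\,\cdots\,\mathsf{Q}_qP_q\;\theta,
\]
with set quantifiers $\mathsf{Q}_i\in\{\exists,\forall\}$ and a Boolean combination $\theta$ of atoms, such that a set $H\subseteq U$ satisfies $\psi$ if and only if it is a subgraph with properties (i) and (ii).
\end{proposition}

\begin{proof}
A set $P$ is a path exactly when the following conditions hold: each edge in $P$ has both ends in $P$; each vertex has in-degree and out-degree at most one in $P$; some vertex of $P$ has in-degree zero in $P$; and every partition of $P$ into two non-empty sets separates some edge from one of its ends. So there is an \msotwo\ sentence saying that the universe is a union of $k$ paths. Any $H$ satisfying it is a subgraph. Take its conjunction with $\varphi$.

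The atom $\Delta_U(P,P')$ says that $P$ meets $P'$. The inclusion $P\subseteq P'$ says that every set meeting $P$ meets $P'$. A singleton is a set that meets itself and is included in every set it meets. We may thus replace element variables by set variables constrained to be singletons, and set equality by two inclusions. Equality of elements, membership, incidence and the unary predicates then become atoms. Finally, move all quantifiers to the front.
\end{proof}

\subsection{Types}

Fix $\psi$ as above. For $X\subseteq V$, let $U(X)$ consist of $X$ and all edges with at least one end in $X$. For $0\leq j\leq q$, an \emph{$X$-tuple of level $j$} is a tuple $\bP=(P_0,\dots,P_j)$ with $P_1,\dots,P_j\subseteq P_0\subseteq U(X)$. Intuitively, $P_0$ is a partial solution, and $P_1,\dots,P_j$ are values for the first $j$ variables of $\psi$.

\begin{definition}[Type]
The \emph{type} $\tp_X(\bP)$ of an $X$-tuple of level $j$ is the pair formed by its \emph{trace} $(P_0\cap\partial X,\dots,P_j\cap\partial X)$ and its \emph{body}, which is
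\[
\begin{cases}
\text{the set of atoms in the variables $P_1,\dots,P_q$ that are true of $\bP$} & \text{if } j=q,\\
\{\tp_X(P_0,\dots,P_j,P)\mid P\subseteq P_0\} & \text{if } j<q.
\end{cases}
\]
A set $H\subseteq U(X)$ is regarded as a tuple of level $0$.
\end{definition}

The next proposition says that types decide $\psi$, and that small boundaries allow only few types.

\begin{proposition}
\label{prop:types}
\leavevmode
\begin{enumerate}[(a)]
\item Whether a set $H\subseteq U$ satisfies $\psi$ can be read off from $\tp_V(H)$.
\item For some computable function $g$ and all $X$ and $c$, the sets $H\subseteq U(X)$ with $|H\cap\partial X|\leq c$ have at most $g(\psi,c)\cdot|G|^c$ distinct types. Each of these can be written with at most $g(\psi,c)$ symbols, counting an edge as one symbol.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A body of level $q$ gives the truth value of $\theta$. At a level $j<q$, evaluate the quantifier $\mathsf{Q}_{j+1}$ by letting it range over the members of the body.

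(b) There are at most $(|E|+1)^c\leq|G|^c$ choices for $B=H\cap\partial X$. Fix $B$. Every trace nested inside $\tp_X(H)$ is a tuple of subsets of $B$, so at each level there are at most $r=2^{c(q+1)}$ possible traces. If there are $a$ atoms, then at most $N_j$ types of level $j$ can occur, where $N_q=r2^a$ and $N_j=r2^{N_{j+1}}$ for $j<q$. These numbers depend only on $\psi$ and $c$. They also bound the size of every body, and hence the length of a type.
\end{proof}

\subsection{Gluing}

Let $X$ be the disjoint union of $Y$ and $Y'$, and let $D$ be the set of edges with one end in each. Writing $\symdiff$ for symmetric difference, we have
\[
U(X)=U(Y)\cup U(Y'),\qquad U(Y)\cap U(Y')=\partial Y\cap\partial Y'=D,\qquad \partial X=\partial Y\symdiff\partial Y'.
\]
Sets $P\subseteq U(Y)$ and $P'\subseteq U(Y')$ \emph{agree} if $P\cap D=P'\cap D$. In that case
\begin{equation}
\label{eq:restrict}
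(P\cup P')\cap U(Y)=P\qquad\text{and}\qquad(P\cup P')\cap U(Y')=P'.
\end{equation}
Conversely, the intersections of any subset of $U(X)$ with $U(Y)$ and with $U(Y')$ agree. Thus \emph{each subset of $U(X)$ is the union of exactly one agreeing pair}.

Agreement and union extend coordinatewise to tuples of the same level. Two types \emph{agree} if their traces do. Since $D=\partial Y\cap\partial Y'$, a $Y$-tuple and a $Y'$-tuple agree if and only if their types do.

Let $\sigma$ and $\sigma'$ be agreeing types of level $j$, with traces $(B_0,\dots,B_j)$ and $(B'_0,\dots,B'_j)$ and bodies $M$ and $M'$. Define $\sigma\oplus\sigma'$ to have trace $(B_0\symdiff B'_0,\dots,B_j\symdiff B'_j)$ and body
\[
\begin{cases}
M\cup M' & \text{if } j=q,\\
\{\tau\oplus\tau'\mid \tau\in M\text{ and }\tau'\in M'\text{ agree}\} & \text{if } j<q.
\end{cases}
\]

\begin{lemma}[Composition]
\label{lem:compose}
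If a $Y$-tuple $\bP$ and a $Y'$-tuple $\bP'$ of level $j$ agree, then
\[
\tp_X(\bP\cup\bP')=\tp_Y(\bP)\oplus\tp_{Y'}(\bP').
\]
\end{lemma}

\begin{proof}
By \eqref{eq:restrict} and $\partial X=\partial Y\symdiff\partial Y'$, we have $(P_i\cup P'_i)\cap\partial X=(P_i\cap\partial Y)\symdiff(P'_i\cap\partial Y')$. So the two sides have the same trace. For the bodies we use downward induction on $j$.

Let $j=q$. An atom that is true of $\bP$ or of $\bP'$ remains true of $\bP\cup\bP'$. Conversely, let a pair $(x,y)$ witness an atom for $\bP\cup\bP'$. Either $x=y$, or $x$ is an edge and $y$ is one of its ends. Hence $x$ and $y$ both lie in $U(Y)$ or both lie in $U(Y')$. By \eqref{eq:restrict}, the same pair witnesses the atom for $\bP$ or for $\bP'$.

Let $j<q$. By \eqref{eq:restrict}, the subsets of $P_0\cup P'_0$ are exactly the unions of agreeing sets $P\subseteq P_0$ and $P'\subseteq P'_0$. By induction, the body of $\tp_X(\bP\cup\bP')$ therefore consists of the types $\tp_Y(\bP,P)\oplus\tp_{Y'}(\bP',P')$ for all such pairs. Since $P$ and $P'$ agree exactly when $\tp_Y(\bP,P)$ and $\tp_{Y'}(\bP',P')$ do, this is the body of $\tp_Y(\bP)\oplus\tp_{Y'}(\bP')$.
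\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

In this section we count partial solutions by type along a carving. If $k=0$ the answer is $0$, so let $k\geq1$. Compute the carving $\carving$ of Theorem~\ref{thm:carving} and the sentence $\psi$ of Proposition~\ref{prop:normal}, and put
\[
c=k(16w+22).
\]

For $X\in\carving$, call a set $H\subseteq U(X)$ \emph{thin at $X$} if $|H\cap\partial X_0|\leq c$ for every $X_0\in\carving$ with $X_0\subseteq X$. The \emph{state} of $H$ at $X$ is the triple
\[
\Bigl(\tp_X(H),\quad|H\cap X|,\quad\sum_{\substack{e\in H\cap E\\ \text{with source in }X}}\mu(e)\Bigr).
\]
Let $T_X(\tau,n,\beta)$ be the number of sets that are thin at $X$ and have state $(\tau,n,\beta)$. We compute the non-zero entries of these tables, children before parents.

\paragraph{\bf Singletons}
If $X=\{v\}$, then $U(X)=\{v\}\cup\partial X$. A thin set consists of at most $c$ edges and possibly $v$. We list these sets, of which there are at most $2|G|^c$, and compute their states from the definition. Each has at most $c+1$ elements, so this takes a number of steps per set that depends only on $\psi$ and $c$.

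\paragraph{\bf The recurrence}
Let $X$ have children $Y$ and $Y'$. Each subset of $U(X)$ is $H\cup H'$ for exactly one agreeing pair $H\subseteq U(Y)$, $H'\subseteq U(Y')$. We make two observations about this union.
\begin{enumerate}
\item It is thin at $X$ if and only if $H$ is thin at $Y$, $H'$ is thin at $Y'$, and $|(H\cup H')\cap\partial X|\leq c$. Indeed, a member $X_0\subsetneq X$ of $\carving$ lies in $Y$ or in $Y'$, so $\partial X_0$ lies in $U(Y)$ or in $U(Y')$, and \eqref{eq:restrict} applies.
\item If $H$ and $H'$ have states $(\sigma,m,\gamma)$ and $(\sigma',m',\gamma')$, then it has state $(\sigma\oplus\sigma',m+m',\gamma+\gamma')$. For the type this is Lemma~\ref{lem:compose}. For the other coordinates it follows from \eqref{eq:restrict}, because each vertex of $X$, together with the edges leaving it, is counted at exactly one of $Y$ and $Y'$.
\end{enumerate}
Consequently $T_X(\tau,n,\beta)=0$ if the trace of $\tau$ has more than $c$ edges, and otherwise
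\begin{equation}
\label{eq:recurrence}
T_X(\tau,n,\beta)=\sum_{\substack{\sigma,\sigma'\text{ agree},\ \ \sigma\oplus\sigma'=\tau\\ m+m'=n,\ \ \gamma+\gamma'=\beta}}T_Y(\sigma,m,\gamma)\cdot T_{Y'}(\sigma',m',\gamma').
\end{equation}
One pass over all pairs of non-zero entries of $T_Y$ and $T_{Y'}$ thus yields the whole table $T_X$.

\paragraph{\bf The answer}
The subsets of $U(V)=U$ that satisfy $\psi$ are exactly the subgraphs with properties (i) and (ii). Each of them is a union of $k$ paths, and so is thin at $V$ by Theorem~\ref{thm:carving}. Its state at $V$ records its number of vertices and its weight. The required number is therefore the sum of $T_V(\tau,l,\alpha)$ over the types $\tau$ that make $\psi$ true. We recognize these types by Proposition~\ref{prop:types}(a).

\paragraph{\bf Running time}
By Proposition~\ref{prop:types}(b), each of the $2|V|-1$ tables has at most
\[
g(\psi,c)\cdot|G|^c\cdot(|V|+1)\cdot|\Omega|
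\]
non-zero entries, and each entry is an integer not exceeding $2^{|G|}$. We store tables as balanced search trees, and the sets inside types as sorted lists without repetitions. Comparing two types, testing their agreement, applying $\oplus$ and evaluating $\psi$ on a type then take time polynomial in $g(\psi,c)$ and $|G|$. Since $|\Omega|\leq|G|^{O(1)}$, all tables and the final sum are computed in time $h(\psi,c)\cdot|G|^{2c+O(1)}$ for a computable function $h$. The carving takes time $|G|^{O(w+1)}$. As $c=k(16w+22)$ and $\psi$ is computed from $\varphi$ and $k$, the total is $f(\varphi,w,k)\cdot|G|^{O(k(w+1))}$ for a computable function $f$. \qed

\section{Conclusion}
\label{sec:conclusion}

In this work we derived the metatheorem of \cite{Oliveira16} from a splitting lemma, a composition lemma and the recurrence \eqref{eq:recurrence}. Directed treewidth enters only through the balanced separators of Proposition~\ref{prop:separator}, and condition (ii) is needed only to ensure that solutions are thin.

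Two small differences from the original argument are worth recording. Our crossing bound $16w+22$ is larger than the bound $9w+18$ of \cite{Oliveira16}, which affects only the constant hidden in the exponent. On the other hand, weights are accumulated in \cite[Section 9.2]{Oliveira16} by both additions and subtractions. Charging each edge to its source uses additions alone, so the proof above applies directly to semigroups without inverses.

\end{document}
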